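\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corl}{Corollary}[section]

\begin{document}
\title{On equations with local time driven by an asymmetric stable L\'{e}vy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Le Gall (1984) solved the Brownian equation whose drift is a finite measure. For stable noise of index $\alpha\in(1,2)$ the known results require much more, for instance that the measure be of Kato class. We show that for asymmetric noise the answer depends on the direction of the drift. Against the prevailing jumps, a pathwise unique strong solution exists for every finite measure that vanishes on sets of zero Riesz capacity, and this condition is optimal. Along the prevailing jumps, existence and uniqueness in law both fail for functions of one sign in $L^p$ with some $p>1$.
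\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary: 60H10, 60G52. Secondary: 60J55, 31C15.

\section{Introduction}\label{sec:intro}

Let $Z:=(Z(t))_{t\geq 0}$ be a strictly stable L\'evy process of index $\alpha\in(1,2)$ with
\[
\me\,\eee^{\ii\xi Z(t)}=\eee^{-t\Psi(\xi)},\qquad \Psi(\xi):=|\xi|^\alpha\exp(\ii\pi\gamma\sign(\xi)/2),\quad \xi\in\mr .
\]
Here $|\gamma|\leq s:=2-\alpha$. The L\'evy measure $\Pi$ of $Z$ has a density proportional to $\sin(\pi(s\pm\gamma)/2)|y|^{-1-\alpha}$ for $\pm y>0$. Thus negative jumps prevail if $\gamma<0$, positive jumps prevail if $\gamma>0$, and there are no negative jumps if $\gamma=s$. Given $x\in\mr$ and a finite signed measure $\mu$, consider the equation
\begin{equation}\label{eq:main}
X(t)=x+Z(t)+\int_\mr L(t,y)\,\mu(\dd y),\quad t\geq 0,
\end{equation}
where $L(t,y)$ is the local time of $X$ at $y$. For $\mu(\dd y)=b(y)\dd y$ it reads
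\begin{equation}\label{eq:sde}
X(t)=x+Z(t)+\int_0^t b(X(r))\,\dd r,\quad t\geq 0.
\end{equation}

With a Brownian motion in place of $Z$, equation \eqref{eq:main} is well understood. Harrison and Shepp \cite{HS} proved that for $\mu=c\delta_0$ it is solvable if, and only if, $|c|\leq 1$, the solution being a skew Brownian motion. Le Gall \cite{LG} proved strong existence and pathwise uniqueness for every finite $\mu$ whose atoms are smaller than $1$ in absolute value, and hence for every integrable $b$. His argument removes the drift by a scale transformation and relies on the continuity of paths.

The study of \eqref{eq:sde} with symmetric stable noise goes back to \cite{TTW}, where $b$ is bounded. Portenko \cite{Po} treated $b\in L^p$ with $p>1/(\alpha-1)$; see \cite{Ji} for a multidimensional version with asymmetric noise. Call a finite measure $m\geq 0$ a {\it Kato measure} if
\begin{equation}\label{eq:kato}
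\omega_m(\delta):=\sup_{y\in\mr}\int_{|y-z|\leq\delta}|y-z|^{-s}m(\dd z)~\to~0,\quad \delta\to0+ .
\end{equation}
Weak solutions under conditions of this type were constructed in \cite{CW, KS}. Strong solutions for certain discontinuous or distributional drifts can be found in \cite{BP, ABM}. Drifts that are small in a critical Morrey norm are treated, for isotropic noise, in \cite{KY}. A skew stable process was defined in \cite{IP}, but it is pushed from the origin by jumps and so does not solve \eqref{eq:main}. The result closest to ours is due to Mytnik and Weinberger \cite{MW}, who define the drift by approximation and then express it through local time. We quote it for comparison only.

\begin{prop}\label{prop:MW}
Let $\gamma=0$ and let $|\mu|$ be a Kato measure. Then weak existence and uniqueness hold for the equation with drift $\mu$. If \eqref{eq:kato} holds for $|\mu|$ with some exponent larger than $s$, then strong existence and pathwise uniqueness hold as well.
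\end{prop}

The scaling of $Z$ acts on drifts by $b\mapsto c^{\alpha-1}b(c\,\cdot)$ and preserves the norm of $L^{1/(\alpha-1)}$. All the conditions above are subcritical or critical for this scaling, whereas a general finite measure, or a general integrable function, is supercritical. In the counterexamples known to us, see for instance \cite{KY}, the drift changes sign at a singular point. They leave open what becomes of Le Gall's theorem for a drift of one sign. Which measures are admissible, and is every integrable function among them? We take up these questions for $\gamma\neq0$.

\section{Main results}\label{sec:main}

All measures on $\mr$ other than Lebesgue measure and $\Pi$ are finite. They are nonnegative unless called signed, $\|\cdot\|$ is the total variation norm, and an integrable function is identified with the measure of which it is the density. For $\theta\in(0,1)$ put
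\[
U_\theta m(y):=\int|y-z|^{-\theta}m(\dd z),\qquad \En_\theta(m):=\int U_\theta m\,\dd m,
\]
and write $U:=U_s$, $\En:=\En_s$. A Borel set has {\it zero capacity} if it carries no measure $m\neq0$ with $\En(m)<\infty$. Sets of Hausdorff dimension smaller than $2-\alpha$ have zero capacity, and sets of larger dimension do not; see Chapter 8 in \cite{Ma}. We call $m$ {\it regular} if $Um<\infty$ $m$-a.e. By Lemma \ref{lem:pot} below, this means precisely that $m$ vanishes on sets of zero capacity. For any $m$, the measure
\[
m^\circ:=\ind_{\{Um<\infty\}}\,m
\]
is regular, and $m-m^\circ$ is carried by a set of zero capacity.

Let $Z$ be a L\'evy process with respect to a filtration satisfying the usual conditions. A {\it perturbed process} is a process $X=x+Z+A$, where $A$ is continuous and adapted, $A(0)=0$, and the variation $|A|(t)$ of $A$ on $[0,t]$ is finite for all $t$. We say that $X$ has a {\it local time} $m$-a.e.\ if there is a measurable random field $L(t,y)$, continuous and nondecreasing in $t$, such that, for each $t$,
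\[
\frac1{2\delta}\int_0^t\ind_{\{|X(r)-y|\leq\delta\}}\dd r~\to~L(t,y),\quad\delta\to0+,
\]
in $\mmp\otimes m$-measure. A {\it solution} to \eqref{eq:main} is a perturbed process which has a local time $|\mu|$-a.e.\ and satisfies \eqref{eq:main} with an absolutely convergent integral. It is {\it strong} if it is adapted to the augmented filtration of $Z$. For $\mu=b\in L^1$ this is the usual notion of a solution to \eqref{eq:sde}, see Section \ref{sec:aux}. No moment conditions are imposed on solutions.

Passing from $X$ to $-X$ changes the signs of both $\gamma$ and the drift. We therefore keep the singular part of the drift positive and let $\gamma$ vary. Let $\varphi_n$, $n\in\mn$, be smooth probability densities whose supports shrink to $\{0\}$, and let $X_n$ be the solution to \eqref{eq:sde} with the Lipschitz drift $b=\mu*\varphi_n$.

\begin{thm}\label{thm:neg}
Let $\gamma<0$. Let $\mu=\mu_+-\mu_-$ be the Jordan decomposition of a finite signed measure, where $\mu_+$ is arbitrary and $\mu_-$ is a Kato measure. Put $\mu^\circ:=\mu_+^\circ-\mu_-$.

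\noindent (a) Equation \eqref{eq:main} with $\mu^\circ$ in place of $\mu$ has a strong solution $X$, and pathwise uniqueness holds for it. Every solution to \eqref{eq:main} with the measure $\mu$ coincides with $X$.

\noindent (b) For each $T>0$, $\sup_{t\leq T}|X_n(t)-X(t)|\to0$ in probability as $n\to\infty$.
\end{thm}

In particular, for $\gamma<0$ equation \eqref{eq:sde} is strongly well posed for every nonnegative $b\in L^1$. Also, by reflection, \eqref{eq:main} is strongly well posed for all $\gamma\neq 0$ whenever $|\mu|$ is a Kato measure. For nonnegative measures we obtain an exact criterion.

\begin{corl}\label{cor}
Let $\gamma<0$ and $\mu\geq0$. Equation \eqref{eq:main} is solvable for all measures between $0$ and $\mu$ if, and only if, $\mu$ vanishes on sets of zero capacity. If $\mu\neq0$ is carried by a set of zero capacity, then \eqref{eq:main} has no solution, and $X_n\to x+Z$.
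\end{corl}

None of this regularizing effect for integrable drifts survives when $\gamma>0$, however small $\gamma$ is.

\begin{thm}\label{thm:pos}
There are numbers $p(\gamma)>1$, $\gamma\in(0,s]$, with $\lim_{\gamma\to s-}p(\gamma)=p(s)=1/(\alpha-1)$, such that the following holds for $1\leq p<p(\gamma)$.

\noindent (a) There is a nonnegative $b\in L^1\cap L^p$ for which \eqref{eq:sde} has no solution, whatever the starting point.

\noindent (b) For each $x$ there is a nonnegative, compactly supported $b\in L^p$ for which \eqref{eq:sde} has two solutions with different distributions. If $\gamma=s$, this also holds for the critical exponent $p=1/(\alpha-1)$.
\end{thm}

Nevertheless, existence extends below Portenko's exponent as long as $Z$ has jumps of both signs.

\begin{thm}\label{thm:exist}
Let $0<\gamma<s$ and $p>1+\gamma/(\alpha-1)$. Then \eqref{eq:sde} has a strong solution for every nonnegative $b\in L^1\cap L^p$ and every $x\in\mr$.
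\end{thm}

Denote by $p_*$ the infimum of those $p\geq1$ for which \eqref{eq:sde} is solvable for all nonnegative $b\in L^1\cap L^p$. Then $p_*=1$ if $\gamma<0$, $1<p_*<1/(\alpha-1)$ if $0<\gamma<s$, and $p_*=1/(\alpha-1)$ if $\gamma=s$. We do not know the value of $p_*$ in the middle range, nor whether uniqueness holds in Theorem \ref{thm:exist}.

The proofs use resolvents. The discounted occupation density of a solution satisfies $\rho=u_\lambda(\cdot-x)-u_\lambda'*(\rho\mu)$, where $u_\lambda$ is the resolvent density of $Z$. Near the origin, the even part of $-u'_\lambda$ is a multiple of the Riesz kernel $|y|^{-s}$, and the multiple has the sign of $\gamma$. Hence $\mu$ acts like a potential in a Schr\"odinger equation of order $\alpha-1$, repulsive for $\gamma<0$ and attractive for $\gamma>0$. The unequal assumptions on $\mu_+$ and $\mu_-$ are modelled on Kato's theorem \cite{Ka}, and $\mu^\circ$ is analogous to the reduced measure of \cite{BMP}. For $\gamma=0$ the even part vanishes, and our arguments do not apply.

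\section{Auxiliary results}\label{sec:aux}

Below, $c$ and $C$ are positive constants which may change from line to line and may depend on $\alpha$ and $\gamma$. We put $\hat f(\xi):=\int\eee^{\ii\xi y}f(y)\dd y$ and denote by $\mathcal A$ the generator of $Z$. Let $u_\lambda$ be the density of $\int_0^\infty\eee^{-\lambda t}\mmp\{Z(t)\in\cdot\}\dd t$, so that $\hat u_\lambda=1/(\lambda+\Psi)$, and put
\[
h(y):=\big(h_+\ind_{\{y>0\}}-h_-\ind_{\{y<0\}}\big)|y|^{-s},\qquad h_\pm:=\pi^{-1}\Gamma(s)\sin(\pi(s\pm\gamma)/2).
\]
Note that $h_\pm\geq 0$ and that $h_+-h_-$ has the sign of $\gamma$. Our first lemma is proved in the Appendix.

\begin{lem}\label{lem:kernel}
The function $u_\lambda$ is positive and absolutely continuous, and $\|u_\lambda\|_\infty=C\lambda^{1/\alpha-1}$. The function $k_\lambda:=-u_\lambda'$ is continuous off $0$, and
\begin{equation}\label{eq:k}
|k_\lambda(y)-h(y)|\leq C_\lambda,\qquad |k_\lambda(y)|\leq C_\lambda\min(|y|^{-s},|y|^{-2}),
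\end{equation}
\begin{equation}\label{eq:rek}
{\rm Re}\,\hat k_\lambda(\xi)=\sin(\pi\gamma/2)|\xi|^{\alpha-1}|\hat k_\lambda(\xi)|^2,\qquad|\hat k_\lambda(\xi)|\leq|\xi|/\lambda .
\end{equation}
\end{lem}

For a signed measure $\sigma$, put $K_\lambda\sigma:=k_\lambda*\sigma$ where $U|\sigma|<\infty$, and $K_\lambda\sigma:=0$ elsewhere. Let $\mathcal P_\delta$ be the set of bounded probability densities supported in $[-\delta,\delta]$. The following facts are classical, and we include their short proofs.

\begin{lem}\label{lem:pot}
(a) If $m$ is carried by a closed set $B$, then $\sup_\mr U_\theta m\leq2\sup_BU_\theta m$.

\noindent (b) If $m$ is regular, there are compact sets $B_1\subset B_2\subset\ldots$ such that $m(\mr\setminus B_j)\to0$ and each $\ind_{B_j}m$ is a Kato measure. Moreover, $U\sigma<\infty$ $m$-a.e.\ for every measure $\sigma$. A measure is regular if, and only if, it vanishes on sets of zero capacity.

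\noindent (c) If $m$ is a Kato measure, then $\int|K_\lambda\sigma|\dd m\leq C\|\sigma\|$ for all signed $\sigma$, and
\begin{equation}\label{eq:kcont}
\lim_{\delta\to0+}\,\sup_{\chi\in\mathcal P_\delta}\,\sup_{z\in\mr}\int|(k_\lambda*\chi-k_\lambda)(y-z)|\,m(\dd y)=0.
\end{equation}
Further, for all $\delta>0$ and all measures $\sigma$,
\begin{equation}\label{eq:3g}
U\big((U\sigma)\,m\big)\leq4\,\omega_m(\delta)\,U\sigma+\delta^{-2s}\|m\|\,\|\sigma\| .
\end{equation}
\end{lem}

\begin{proof}
(a) If $y'$ is a point of $B$ nearest to $y$, then $|y'-z|\leq2|y-z|$ for all $z\in B$.

(b) The integral in \eqref{eq:kato} tends to $0$ for $m$-a.e.\ $y$. By Egorov's theorem it does so uniformly on compact sets $B_j$ exhausting $m$. The inequality used in (a) then shows that $\ind_{B_j}m$ is a Kato measure. Its potential is bounded, so $\int_{B_j}U\sigma\,\dd m<\infty$ by Fubini's theorem, and $\ind_{B_j}m$ vanishes on sets of zero capacity. Measures of finite energy are regular, whence every set $\{U\sigma=\infty\}$ has zero capacity. This gives the converse.

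(c) The first claim holds because $Um$ is bounded. For \eqref{eq:kcont}, write $k_\lambda$ as the sum of a uniformly continuous function and a function dominated by $C|y|^{-s}\ind_{\{|y|\leq\eta\}}$. The latter contributes at most $C\omega_m(\eta)$. Finally, one of $|y-z|$ and $|z-y'|$ is at least $|y-y'|/2$. According as the smaller of the two is at most $\delta$ or not, we get
\[
\int|y-z|^{-s}|z-y'|^{-s}m(\dd z)\leq4\,\omega_m(\delta)|y-y'|^{-s}+\delta^{-2s}\|m\|.
\]
Integration with respect to $\sigma(\dd y')$ gives \eqref{eq:3g}.
\end{proof}

For $f\in C_c^\infty$ put $F(z):=\int u_\lambda(y-z)f(y)\dd y$. Then $\lambda F-\mathcal AF=f$ and $F'(z)=\int k_\lambda(y-z)f(y)\dd y$. By It\^o's formula, for any perturbed process,
\begin{equation}\label{eq:ito}
\eee^{-\lambda t}F(X(t))+\int_0^t\eee^{-\lambda r}f(X(r))\dd r-\int_0^t\eee^{-\lambda r}F'(X(r))\dd A(r)
\end{equation}
is an $L^2$-bounded martingale. Optional stopping and Fubini's theorem give the following identity.

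\begin{lem}\label{lem:res}
Let $\tau\leq\infty$ be a stopping time with $\me\int_0^\tau\eee^{-\lambda t}\dd|A|(t)<\infty$. Define a signed measure by $\nu(f):=\me\int_0^\tau\eee^{-\lambda t}f(X(t))\dd A(t)$. Then the measure $f\mapsto\me\int_0^\tau\eee^{-\lambda t}f(X(t))\dd t$ has the density
\begin{equation}\label{eq:res}
\rho:=g+K_\lambda\nu,\qquad g(y):=u_\lambda(y-x)-\me\big[\eee^{-\lambda\tau}u_\lambda(y-X(\tau))\ind_{\{\tau<\infty\}}\big].
\end{equation}
\end{lem}

In particular, a perturbed process spends no time in a given Lebesgue null set. We next construct local times by a Tanaka formula; for symmetric noise such formulas appear in \cite{SY} and, with a perturbation, in \cite{MW}. Put $L^\chi(t,y):=\int_0^t\chi(y-X(r))\dd r$.

\begin{lem}\label{lem:lt}
Every perturbed process has a local time $m$-a.e.\ for each regular $m$. If $m$ is a Kato measure and $T>0$, there is a function $\ve(\delta)$, independent of the process and tending to $0$ as $\delta\to0+$, such that
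\begin{equation}\label{eq:lt}
\me\int\sup_{t\leq T}|L^\chi(t,y)-L(t,y)|\,m(\dd y)\leq\ve(\delta)\big(1+\me|A|(T)\big),\quad\chi\in\mathcal P_\delta .
\end{equation}
\end{lem}

\begin{proof}
It is enough to prove \eqref{eq:lt} with $L^{\tilde\chi}$, $\tilde\chi\in\mathcal P_\delta$, in place of $L$. Indeed, $L$ is then obtained as a limit in $L^1(\mmp\otimes m;C[0,T])$ when $\me|A|(T)<\infty$. The general case follows by stopping $A$ and using Lemma \ref{lem:pot}(b).

Take $\lambda=1$. With $f$ and $F$ as above, It\^o's formula gives
\[
\int_0^tf(X(r))\dd r=F(x)-F(X(t))+\int_0^tF(X(r))\dd r+\int_0^tF'(X(r))\dd A(r)+M(t),
\]
where $M$ is a martingale with $\langle M\rangle(t)=\int_0^t\int(F(X(r)+a)-F(X(r)))^2\Pi(\dd a)\dd r$. This extends to bounded Borel $f$ of compact support. In fact, under a bounded a.e.\ approximation of $f$ within a fixed compact set, $F$ and $F'$ converge uniformly, since $u_1,k_1\in L^q$ for $1<q<1/s$. We choose $f=(\chi-\tilde\chi)(y-\cdot)$, so that $F=v(y-\cdot)$ with $v:=u_1*(\chi-\tilde\chi)$.

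The first three terms add up to at most $(2+T)\|v\|_\infty$, and $\|v\|_\infty\leq C\delta^{1-s}$ by \eqref{eq:k}. The fourth term is handled by \eqref{eq:kcont}. By Doob's inequality it remains to show that
\begin{equation}\label{eq:bracket}
\sup_z\iint(v(y-z-a)-v(y-z))^2\,\Pi(\dd a)\,m(\dd y)~\to~0,\quad\delta\to0+,
\end{equation}
uniformly in $\chi,\tilde\chi$. By \eqref{eq:k}, $|u_1(y-a)-u_1(y)|$ is at most $C|a|^{1-s}$, and at most $C|a||y|^{-s}$ if $|a|\leq|y|/2$. Hence
\[
\int_{|a|\leq\eta}(u_1(y-a)-u_1(y))^2\,\Pi(\dd a)\leq C\min(|y|^{-s},\eta^s|y|^{-2s}).
\]
By Jensen's inequality and \eqref{eq:kato}, the region $|a|\leq\eta$ contributes to \eqref{eq:bracket} an amount which tends to $0$ with $\eta$, uniformly in $\chi,\tilde\chi$. The region $|a|>\eta$ contributes at most $C\eta^{-\alpha}\|v\|_\infty^2\|m\|$.
\end{proof}

We record three properties of local times. First, taking for $m$ Lebesgue measure on bounded intervals, we see that $L(t,\cdot)$ is an occupation density. Thus \eqref{eq:main} with $\mu=b$ is the same as \eqref{eq:sde} with $\int_0^t|b(X(r))|\dd r<\infty$.

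Second, whenever a local time exists $m$-a.e., the measure $L(\dd t,y)$ is carried by $\{t:X(t)=y\}$, $\mmp\otimes m$-a.e. Indeed, along a subsequence the defining convergence holds a.e.\ for all rational $t$. So $L(\cdot,y)$ is constant near any $t$ with $y\notin\{X(t),X(t-)\}$, and it does not charge the countably many jump times.

Third, if $\tau$ and $|A|(\tau)$ are bounded and $m$ is regular, then the function $\rho$ in \eqref{eq:res} satisfies
\begin{equation}\label{eq:transfer}
\rho(y)=\me\int_0^\tau\eee^{-\lambda t}L(\dd t,y)\quad\text{for $m$-a.e.\ }y .
\end{equation}
To see this, assume that $m$ is a Kato measure, and let $\delta\to0+$ in the equality $(\rho*\chi)(y)=\me\int_0^\tau\eee^{-\lambda t}L^\chi(\dd t,y)$, $\chi\in\mathcal P_\delta$. Both sides converge in $L^1(m)$: the left by \eqref{eq:kcont}, the right by integration by parts and \eqref{eq:lt} with $A$ stopped at $\tau$.

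\section{Proofs}

\subsection{Proofs of Theorem \ref{thm:neg} and Corollary \ref{cor}}

In this subsection $\gamma<0$. We need two a priori estimates.

\begin{lem}\label{lem:energy}
Let $m$ be a Kato measure, let $\nu_\pm$ be measures, and let $\rho=g+K_\lambda(\nu_+-\nu_-)$ with $|g|\leq\|u_\lambda\|_\infty$. Assume that $\rho\geq0$ Lebesgue-a.e.\ and $\nu_-=\rho m$. Then $\En(\nu_+)+\En(\nu_-)\leq C$, where $C$ depends only on $\lambda$ and on upper bounds for $\|\nu_\pm\|$, $\|m\|$ and $\omega_m$.
\end{lem}

\begin{proof}
We have $|\rho|\leq C+C_\lambda(U\nu_++U\nu_-)$. For any $\ve\in(0,1/2)$, inequality \eqref{eq:3g} with a small $\delta$ gives $U\nu_-\leq C+\ve(U\nu_++U\nu_-)$, with $C$ depending on $\ve$. Since $U\nu_-$ is finite Lebesgue-a.e., we obtain, using \eqref{eq:k},
\[
U\nu_-\leq C+2\ve U\nu_+,\qquad 0\leq C+h*\nu_++2C_\lambda\ve U\nu_+\qquad\text{Lebesgue-a.e.}
\]
The same inequalities hold for $\tilde\nu_\pm:=\nu_\pm*\chi$, $\chi\in\mathcal P_\delta$, and these measures have finite energy. Only the even part of $h$ contributes to $\int h*\tilde\nu_+\,\dd\tilde\nu_+$, which therefore equals $-(h_--h_+)\En(\tilde\nu_+)/2$. Integrating the second inequality with respect to $\tilde\nu_+$ and taking $\ve$ small, we get $\En(\tilde\nu_+)\leq C$. Two applications of the first inequality yield
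\[
\En(\tilde\nu_-)\leq C+2\ve\int U\tilde\nu_-\,\dd\tilde\nu_+\leq C+4\ve^2\En(\tilde\nu_+).
\]
Now let $\delta\to0+$ and use the lower semicontinuity of $\En$.
\end{proof}

\begin{lem}\label{lem:coer}
Let $m_+$ be regular, let $m_-$ be a Kato measure, and let $\|m_+\|+\|m_-\|\leq M$. There is $\lambda_0$, depending only on $M$ and on an upper bound for $\omega_{m_-}$, with the following property. If $\lambda\geq\lambda_0$, $g$ is bounded, and a signed measure $\sigma$ with $\En(|\sigma|)<\infty$ satisfies
\[
\sigma=f\,(m_+-m_-),\qquad f:=g+K_\lambda\sigma,
\]
then $\|f\|_{L^2(m_++m_-)}\leq4M^{1/2}\|g\|_\infty$ and $\|\sigma\|\leq4M\|g\|_\infty$.
\end{lem}

\begin{proof}
Put $F:=K_\lambda\sigma$ and $Q:=\int|\xi|^{\alpha-1}|\hat F(\xi)|^2\dd\xi$. By \eqref{eq:rek},
\begin{equation}\label{eq:parseval}
\int F\,\dd\sigma=-c_0Q,\qquad c_0:=|\sin(\pi\gamma/2)|/(2\pi).
\end{equation}
To justify this, convolve $k_\lambda$ with a centered normal density, apply Parseval's formula, and let the variance tend to $0$. The smoothed kernels are dominated by $C|y|^{-s}$, so dominated convergence applies on the left. Monotone convergence applies on the right. In particular, $Q<\infty$.

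The Bessel kernel $G_R$ with $\hat G_R(\xi)=(R^2+\xi^2)^{(1-\alpha)/2}$ satisfies $0\leq G_R(y)\leq C|y|^{-s}\eee^{-R|y|/2}$; see Section V.3 in \cite{St}. Hence $\eta_R:=\sup G_R*m_-$ tends to $0$ as $R\to\infty$, at a rate controlled by $M$ and $\omega_{m_-}$. For $\psi\in L^2(m_-)$,
\[
\frac1{2\pi}\int\hat G_R\,|\widehat{\psi m_-}|^2\dd\xi=\iint G_R(y-z)\psi(y)\psi(z)\,m_-(\dd y)m_-(\dd z)\leq\eta_R\int\psi^2\dd m_- .
\]
By duality, $\int(F*\chi)^2\dd m_-\leq C\eta_R\int|\hat F|^2/\hat G_R\,\dd\xi$ for smooth $\chi\in\mathcal P_\delta$. In view of \eqref{eq:kcont} and Fatou's lemma, the same bound holds for $F$. Splitting the integral at $|\xi|=R$ and using $|\hat F(\xi)|\leq|\xi|\,\|\sigma\|/\lambda$, we obtain
\[
\int F^2\dd m_-\leq C_1\eta_R\big(Q+R^{\alpha+2}\lambda^{-2}\|\sigma\|^2\big).
\]
Put $a:=M^{1/2}\|g\|_\infty$ and $N^2:=\int f^2\dd(m_++m_-)=\int f\dd\sigma+2\int f^2\dd m_-<\infty$. Then $\|\sigma\|\leq M^{1/2}N$, and \eqref{eq:parseval} gives
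\[
N^2\leq aN-c_0Q+4a^2+4C_1\eta_R\big(Q+R^{\alpha+2}\lambda^{-2}MN^2\big).
\]
Choose $R$ so that $4C_1\eta_R\leq c_0$, and then $\lambda_0$ so that $c_0R^{\alpha+2}\lambda_0^{-2}M\leq1/2$. It follows that $N^2\leq2aN+8a^2$, that is, $N\leq4a$.
\end{proof}

We fix $M:=\|\mu\|$ and the number $\lambda_0$ corresponding to $M$ and $\omega_{\mu_-}$.

\medskip
\noindent{\sc Reduction to $\mu^\circ$}. Let $X$ solve \eqref{eq:main}. The processes $A_\pm(t):=\int L(t,y)\mu_\pm(\dd y)$ are continuous, adapted and nondecreasing. Let $\tau$ be a bounded stopping time for which $A_\pm(\tau)$ are bounded, let $\lambda=\lambda_0$, and put
\[
\nu_\pm(f):=\me\int_0^\tau\eee^{-\lambda t}f(X(t))\dd A_\pm(t)=\int f(y)\,\me\Big[\int_0^\tau\eee^{-\lambda t}L(\dd t,y)\Big]\mu_\pm(\dd y).
\]
By \eqref{eq:transfer}, $\nu_-=\rho\mu_-$. Lemmas \ref{lem:res} and \ref{lem:energy} now give
\begin{equation}\label{eq:finen}
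\En(\nu_+)+\En(\nu_-)<\infty .
\end{equation}
Hence $\nu_+\{U\mu_+=\infty\}=0$. Letting $\tau\uparrow\infty$, we conclude that $A_+(t)=\int L(t,y)\mu_+^\circ(\dd y)$. Thus $X$ solves the equation with the measure $\mu^\circ$.

\medskip
\noindent{\sc Pathwise uniqueness}. We may now assume that $|\mu|$ is regular. Let $X=x+Z+A$ and $\tilde X=x+Z+\tilde A$ be solutions with respect to the same filtration; objects related to $\tilde X$ carry a tilde. As is customary on the line, we compare $\max(X,\tilde X)$ with $\min(X,\tilde X)$. The process $\Delta:=X-\tilde X$ is continuous and of finite variation. Choose $\tau$ as above for both solutions. Let $\psi$ be an odd nondecreasing $C^1$ function equal to $1$ on $[1,\infty)$, and put $H(t):=\psi(\Delta(t)/\kappa)$ for $\kappa>0$. Define
\begin{align*}
\sigma_\kappa(f)&:=\me\int_0^\tau\eee^{-\lambda t}H(t)\big(f(X(t))\dd A(t)-f(\tilde X(t))\dd\tilde A(t)\big),\\
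e_\kappa(f)&:=\me\int_0^\tau\eee^{-\lambda t}\Big(\int_{\tilde X(t)}^{X(t)}f(z)\dd z\Big)\dd H(t),\\
g_\kappa(y)&:=-\me\big[\eee^{-\lambda\tau}H(\tau)\big(u_\lambda(y-X(\tau))-u_\lambda(y-\tilde X(\tau))\big)\big].
\end{align*}
Apply integration by parts to $H(t)\eee^{-\lambda t}(F(X(t))-F(\tilde X(t)))$ and use the martingales \eqref{eq:ito}. This shows that $\rho_\kappa:=g_\kappa+K_\lambda(\sigma_\kappa+e_\kappa)$ is the density of the signed measure
\[
f\mapsto\me\int_0^\tau\eee^{-\lambda t}H(t)\big(f(X(t))-f(\tilde X(t))\big)\dd t .
\]
The variation of $H$ on $[0,\tau]$ is bounded by a constant. Hence the proof of \eqref{eq:transfer} gives
\[
\rho_\kappa(y)=\me\int_0^\tau\eee^{-\lambda t}H(t)\big(L(\dd t,y)-\tilde L(\dd t,y)\big)\quad|\mu|\text{-a.e.},
\]
and therefore $\sigma_\kappa=\rho_\kappa\mu$.

Let $\kappa\to0+$. By dominated convergence,
\[
\|e_\kappa\|\leq\|\psi'\|_\infty\,\me\int_0^\tau\ind_{\{0<|\Delta(t)|\leq\kappa\}}\dd(|A|+|\tilde A|)(t)~\to~0 .
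\]
Also, $\|\sigma_\kappa-\sigma\|\to0$ and $\|g_\kappa-g\|_\infty\to0$, where $\sigma$ and $g$ are defined with $\sign\Delta$ in place of $H$. By parts (b) and (c) of Lemma \ref{lem:pot} we may pass to the limit, which gives $\sigma=(g+K_\lambda\sigma)\mu$. Since $|\sigma|\leq\nu_++\nu_-+\tilde\nu_++\tilde\nu_-$, relation \eqref{eq:finen} and the positive definiteness of the Riesz kernel imply $\En(|\sigma|)<\infty$. As $|\Delta(t)|=\int_0^t\sign\Delta(r)\,\dd\Delta(r)$, Lemma \ref{lem:coer} yields
\[
\lambda\,\me\int_0^\tau\eee^{-\lambda t}|\Delta(t)|\dd t\leq\sigma(\mr)\leq4M\|g\|_\infty\leq4M\|u_\lambda\|_\infty\,\me\,\eee^{-\lambda\tau}.
\]
Letting $\tau\uparrow\infty$ gives $\Delta=0$.

\medskip
\noindent{\sc Tightness}. Put $b_n^\pm:=\mu_\pm*\varphi_n$ and $A_n^\pm(t):=\int_0^tb_n^\pm(X_n(r))\dd r$. Let $\rho_n$ be the function \eqref{eq:res} for $X_n$ and $\tau=\infty$. Since $\omega_{b_n^-}\leq\omega_{\mu_-}$, Lemma \ref{lem:energy} shows that $\rho_nb_n^\pm$ have finite energy, and Lemma \ref{lem:coer} gives
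\begin{equation}\label{eq:l2}
\|\rho_n\|_{L^2(b_n^++b_n^-)}\leq C\lambda^{1/\alpha-1},\quad\lambda\geq\lambda_0,
\end{equation}
uniformly in $n$ and $x$. Taking $\lambda=1/t$, we get $\me A_n^\pm(t)\leq Ct^{1-1/\alpha}$ for $t\leq1/\lambda_0$. By the Markov property,
\[
\me\big(A_n^\pm(r+t)-A_n^\pm(r)\big)^j\leq j!\,(Ct^{1-1/\alpha})^j,\quad j\in\mn,\ r\geq0,\ t\leq1/\lambda_0 .
\]
Thus $(A_n^\pm)$ are tight in $C[0,\infty)$, and $\sup_n\me A_n^\pm(T)<\infty$ for each $T$.

\medskip
\noindent{\sc Identification of the limits}. Suppose that $(Z,A_n^+,A_n^-)$ converges in distribution along a subsequence. By the Skorokhod representation theorem we may assume that copies of these triples converge a.s.\ to a limit $(Z,A^+,A^-)$. Independence is preserved in the limit, so $Z$ is a L\'evy process for the filtration generated by the triple. Put $X:=x+Z+A^+-A^-$. Then a.s.\ $X_n(t)\to X(t)$ for almost all $t$. For a measure $m$ write
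\[
A_n^m(t):=\int_0^t(m*\varphi_n)(X_n(r))\dd r,
\]
and take $\lambda=\lambda_0$. We claim the following.

\smallskip
\noindent (i) If $m$ is a Kato measure, then $A_n^m(t)\to\int L(t,y)m(\dd y)$ in $L^1$.

\noindent (ii) If $m\leq\mu_+$, then $\me A_n^m(t)\leq C\eee^{\lambda t}\|m\|^{1/2}$.

\noindent (iii) If $m\leq\mu_+$ is carried by a compact set $B$ of zero capacity, then $\me A_n^m(t)\to0$.
\smallskip

To prove (i), fix a smooth even $\chi\in\mathcal P_\delta$. By \eqref{eq:lt}, for large $n$ the two sides are within $C\ve(\delta)$, in $L^1$, of $\int_0^t(m*\chi)(X_n(r))\dd r$ and $\int_0^t(m*\chi)(X(r))\dd r$, respectively. The first of these converges to the second because $m*\chi$ is bounded and continuous. Claim (ii) follows from \eqref{eq:l2} and the Cauchy--Schwarz inequality. As for (iii), the measures $\rho_n\,(m*\varphi_n)\leq\rho_nb_n^+$ have bounded masses by \eqref{eq:l2}, and hence bounded energies by Lemma \ref{lem:energy}. Their supports shrink to $B$. Each weak limit point is thus a measure of finite energy on $B$, so it is zero.

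Apply (i) to $\mu_-$ to get $A^-(t)=\int L(t,y)\mu_-(\dd y)$. Next, write $\mu_+$ as the sum of a Kato measure $\ind_{B_j}\mu_+^\circ$, a measure as in (iii), and a remainder whose mass tends to $0$ as $j\to\infty$. Then (i)--(iii) give $A^+(t)=\int L(t,y)\mu_+^\circ(\dd y)$. Hence $X$ solves \eqref{eq:main} with the measure $\mu^\circ$.

We conclude by the argument of Gy\"ongy and Krylov \cite{GK}. For any two subsequences $(n_j)$ and $(n_j')$, the vectors $(Z,A^\pm_{n_j},A^\pm_{n_j'})$ are tight. Each limit point yields two solutions with the same noise and filtration, and these coincide. Therefore $(X_n)$ is a Cauchy sequence for locally uniform convergence in probability. Its limit is adapted to $Z$ and, by the above, is a solution for $\mu^\circ$. This proves Theorem \ref{thm:neg}.

\medskip
\noindent{\sc Proof of Corollary \ref{cor}}. Suppose that $\mu\neq0$ is carried by a set of zero capacity. Then $\mu^\circ=0$, so $X_n\to x+Z$, and the only possible solution is $x+Z$. This would force $\int L(t,y)\mu(\dd y)=0$ for all $t$. However, the local time of $x+Z$ satisfies $\me\int_0^\infty\eee^{-t}L(\dd t,y)=u_1(y-x)>0$ for every $y$; see Section V.1 in \cite{Be}. Hence there is no solution. Applying this to $\mu-\mu^\circ$ proves necessity in the first assertion. Sufficiency follows from Theorem \ref{thm:neg}(a). \qed

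\subsection{Proof of Theorem \ref{thm:pos}}

From now on $\gamma>0$ and $\lambda=1$, and we write $u$, $k$, $K$ for $u_1$, $k_1$, $K_1$. Let $b\geq0$ be bounded and integrable. By Theorem \ref{thm:neg} applied to $-X$, equation \eqref{eq:sde} has a unique strong solution. This solution is nondecreasing in $b$, because this is so for Lipschitz drifts. By Lemma \ref{lem:res} with $\tau=\infty$, its discounted occupation density satisfies
\begin{equation}\label{eq:linear}
\rho=u(\cdot-x)+K(b\rho).
\end{equation}
Inequality \eqref{eq:3g} gives $U(b\rho)\leq C+U(b\rho)/2$, so $\rho$ is essentially bounded.

\begin{lem}\label{lem:min}
Let $0\leq b\in L^1$, let $\rho_n$ be the density \eqref{eq:linear} for the drift $b\wedge n$, and put $\nu_n:=(b\wedge n)\rho_n$. If
\begin{equation}\label{eq:ui}
\lim_{j\to\infty}\sup_n\nu_n\{b>j\}=0,
\end{equation}
then \eqref{eq:sde} has a strong solution $Y$ with $\me\int_0^\infty\eee^{-t}b(Y(t))\dd t\leq\sup_n\|\nu_n\|<\infty$.
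\end{lem}

\begin{proof}
The masses $\|\nu_n\|\leq j+\nu_n\{b>j\}$ are bounded. Hence the solutions $Y_n$ with drifts $b\wedge n$ increase to a finite limit $Y$, and $(\rho_n)$ is bounded in $L^q$ for a fixed $q\in(1,1/s)$. Thus $\me\int_0^\infty\eee^{-t}|f(Y_n(t))|\dd t\leq C\|f\|_{q/(q-1)}$. This bound passes to $Y$, first for continuous $f$ of compact support and then for all $f$. Approximating by continuous functions, we obtain $\me\int_0^\infty\eee^{-t}|f(Y_n(t))-f(Y(t))|\dd t\to0$ for all $f\in L^{q/(q-1)}$. We use this for $f=b\ind_{\{b\leq j\}}$. Monotone convergence gives the stated bound, and \eqref{eq:ui} then gives $\me\int_0^\infty\eee^{-t}|(b\wedge n)(Y_n(t))-b(Y(t))|\dd t\to0$.
\end{proof}

\noindent{\sc A self-similar construction}. We look for probability densities $\phi_n$ which concentrate on a set of dimension smaller than $s$, while $h*\phi_n$ stays bounded from below. Put $I:=[-1,1]$ and $J:=[-1,-1/2]$, and let $\phi_0$ be a smooth probability density supported in $J$. Since $h_+>h_-$ and $s<1$, we can choose $\eta\in(0,1/5]$ and then an integer $N\geq2$ such that
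\begin{equation}\label{eq:param}
h_+(1+4\eta)^{-s}>h_-(1-4\eta)^{-s},\qquad(2/N)^{1/s}\leq\eta/(2N).
\end{equation}
For $i=1,\ldots,N$ put $a_i:=i/(2N)$, $V_i:=[a_i-\eta/N,a_i+\eta/N]\subset(0,1)$ and
\[
\kappa_i:=\frac1N\sum_{j\neq i}\inf\{h(y-z):y\in V_i,\ z\in V_j\}.
\]
For $y\in V_i$ and $z\in V_j$ the ratio $|y-z|/|a_i-a_j|$ lies between $1-4\eta$ and $1+4\eta$. Pairing the terms $(i,j)$ and $(j,i)$ and using \eqref{eq:param}, we find that $\sum_i\kappa_i>0$. Also, $\kappa_i\geq-h_-C_2$, where $C_2:=\max((2N/\eta)^s,\sup U\phi_0)$. For a positive $\Lambda\geq2h_-C_2$ put
\[
q_i:=1+\kappa_i/\Lambda\geq1/2,\qquad\ell_i:=(Nq_i)^{-1/s}\leq\eta/(2N),\qquad S_i(y):=a_i+\ell_iy .
\]
Then $S_iI\subset V_i$, and $J,S_1I,\ldots,S_NI$ are disjoint subintervals of $I$. Define $d$ by $\sum_i\ell_i^d=1$. For large $\Lambda$,
\[
\sum_i\ell_i^s=1-(N\Lambda)^{-1}\sum_i\kappa_i+O(\Lambda^{-2})<1,
\]
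so that $d<s$. Let $d(\gamma)<s$ be the infimum of $d$ over all permitted $\eta,N,\Lambda$, and put
\[
p(\gamma):=(1-d(\gamma))/(\alpha-1)>1 .
\]
As $\gamma\to s$, we have $h_-\to0$, while $h_+$ has a positive limit. Fix $\eta=1/5$ and a corresponding $N$. Any given $\Lambda>0$ is then permitted for all $\gamma\leq s$ close enough to $s$. Here $\ell_1\leq1/20$, and $q_i\geq h_+/(N\Lambda)$ for $i\geq2$, so $d$ is arbitrarily small when $\Lambda$ is small. This proves that $\lim_{\gamma\to s-}p(\gamma)=p(s)=1/(\alpha-1)$.

Given $1\leq p<p(\gamma)$, fix the parameters so that $d<1-p(\alpha-1)$. For a word $\bi=(i_1,\ldots,i_n)$ of length $|\bi|=n\geq0$ put $S_\bi:=S_{i_1}\circ\cdots\circ S_{i_n}$, $\ell_\bi:=\ell_{i_1}\cdots\ell_{i_n}$, $q_\bi:=q_{i_1}\cdots q_{i_n}$ and $J_\bi:=S_\bi J$. Each $J_\bi$ lies at a positive distance from the union of all the others, and
\begin{equation}\label{eq:sum}
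\sum_\bi\ell_\bi^{\,a}<\infty\quad\text{for }a>d .
\end{equation}
Put
\[
\phi_n:=N^{-n}\sum_{|\bi|=n}\ell_\bi^{-1}\,\phi_0\circ S_\bi^{-1},\qquad P_n:=\Lambda+h*\phi_n .
\]
We claim that
\begin{equation}\label{eq:key}
P_n\geq0\ \text{ on }\mr,\qquad\phi_j\leq C\ell_\bi^{1-\alpha}P_n\ \text{ on }J_\bi\ \text{ whenever }n\geq j=|\bi| .
\end{equation}
By the choice of $\Lambda$ we have $P_0\geq\Lambda/2$ everywhere, and $P_n\geq\Lambda/2$ outside $\bigcup_iV_i$, in particular on $J$. If $S_iy\in V_i$, the homogeneity of $h$ gives
\[
P_{n+1}(S_iy)\geq\Lambda+\kappa_i+N^{-1}\ell_i^{-s}(h*\phi_n)(y)=q_iP_n(y).
\]
By induction, $P_n\geq0$ on $\mr$, and $P_n\geq q_\bi\Lambda/2$ on $J_\bi$ for $n\geq|\bi|$. On $J_\bi$ with $|\bi|=j$ we have $\phi_j\leq CN^{-j}\ell_\bi^{-1}=Cq_\bi\ell_\bi^{1-\alpha}$. This proves \eqref{eq:key}.

\medskip
\noindent{\sc Proof of part (a)}. Consider the smooth $3$-periodic functions
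\[
f_n(z):=\sum_{l\in\mathbb Z}\phi_n(3l-z),\qquad F_n(z):=\int u(y-z)f_n(y)\dd y .
\]
Since $u>0$ and $u,u'\in L^1$, we have $c\leq F_n\leq C$ uniformly in $n$. Moreover, $\mathcal AF_n=F_n-f_n$ and $F_n'(z)=\sum_l(k*\phi_n)(3l-z)$. By \eqref{eq:k} there is a constant $\Lambda_1$, independent of $n$, such that $\Phi_n(z):=\Lambda_1z+F_n(z)$ satisfies
\[
\Phi_n'(z)\geq1+P_n(3l-z)\quad\text{whenever }|3l-z|\leq3/2 .
\]
Put $\beta_n:=f_n/\Phi_n'\geq0$. As $Z$ has zero mean, $\mathcal A\Phi_n+\beta_n\Phi_n'=F_n\geq c$. On the other hand, \eqref{eq:key} and \eqref{eq:sum} give
\[
\int_0^3\beta_n^p(z)\,\dd z\leq C\sum_{|\bi|=n}\ell_\bi^{1-p(\alpha-1)}~\to~0,\quad n\to\infty .
\]
Hence, if $n_j$ grows fast enough, the function
\[
b(z):=\sum_{j\geq1}j^{\alpha-1}\beta_{n_j}(jz)\ind_{\{|z|\leq j\}}
\]
belongs to $L^1\cap L^p$. Put $\Theta_j(z):=\Phi_{n_j}(jz)/j$. Then $\Theta_j'\geq0$, $|\Theta_j(z)-\Lambda_1z|\leq C$ and, by scaling, $\mathcal A\Theta_j+b\Theta_j'\geq cj^{\alpha-1}$ a.e.\ on $[-j,j]$.

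Suppose that $X=x+Z+A$ solves \eqref{eq:sde}, and let $\tau>0$ be the first time at which $t$, $A(t)$ or $|X(t)-x|$ is at least $1$. For $j\geq|x|+1$, It\^o's formula gives
\[
cj^{\alpha-1}\,\me\tau\leq\me\Theta_j(X(\tau))-\Theta_j(x)\leq\Lambda_1\me A(\tau)+2C\leq\Lambda_1+2C .
\]
This is impossible for large $j$.

\medskip
\noindent{\sc Proof of part (b)}. By translation we may take $x=2$. Then $g:=u(\cdot-2)$ is positive and continuously differentiable near $I$. For $\ve\in(0,1)$ put $w_j:=(j+1)^{-\ve}$ and define probability densities
\[
\sigma_n:=\sum_{0\leq j<n}(w_j-w_{j+1})\phi_j+w_n\phi_n,\qquad\sigma_\infty:=\sum_{j\geq0}(w_j-w_{j+1})\phi_j .
\]
By \eqref{eq:k} and \eqref{eq:key} there is $c_1>0$, independent of $\ve$ and of $n\leq\infty$, such that
\[
\varrho_n:=g+c_1K\sigma_n\geq c_1(1+\Lambda+h*\sigma_n)\geq c_1\quad\text{on }O:=\bigcup\nolimits_\bi J_\bi .
\]
Put $b_n:=c_1\sigma_n/\varrho_n$ on $O$ and $b_n:=0$ elsewhere. Our drift is $b:=b_\infty$. We have $\Lambda+h*\sigma_\infty=\sum_n(w_n-w_{n+1})P_n$ on $O$. Keeping only the terms with $n>j$ and using \eqref{eq:key}, we obtain
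\begin{equation}\label{eq:bbound}
b\leq C\,\frac{w_j-w_{j+1}}{w_{j+1}}\,\ell_\bi^{1-\alpha}\leq\frac{C\ve}{j+1}\,\ell_\bi^{1-\alpha}\quad\text{on }J_\bi,\ |\bi|=j,
\end{equation}
with $C$ independent of $\ve$. By \eqref{eq:sum}, $b\in L^p$. For small $\ve$ we shall construct solutions $X$ and $Y$ such that
\begin{equation}\label{eq:two}
\me\int_0^\infty\eee^{-t}b(X(t))\dd t=c_1,\qquad\me\int_0^\infty\eee^{-t}b(Y(t))\dd t\leq C\ve .
\end{equation}
Their distributions differ once $C\ve<c_1$.

{\it The first solution.} For $n<\infty$ the drift $b_n$ is continuously differentiable and has compact support. Let $X^{(n)}$ be the corresponding solution. The bounded function $\varrho_n$ solves \eqref{eq:linear} with the drift $b_n$, and we claim that it is the only bounded solution. The difference $v$ of two such solutions satisfies $v=K(b_nv)$, so it is continuous. The function $V:=-u*(b_nv)$ vanishes at infinity and has derivative $v$. It lies in the domain of the Feller generator $\mathcal A^*$ of $-Z$, and $V-\mathcal A^*V=-b_nV'$. At a positive maximum of $V$ we would have $V'=0$ and $\mathcal A^*V\leq0$, which is impossible. The same applies to $-V$, whence $v=0$. Consequently,
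\begin{equation}\label{eq:flux}
\me\int_0^\infty\eee^{-t}(fb_n)(X^{(n)}(t))\dd t=c_1\int f\sigma_n\,\dd y
\end{equation}
for all bounded Borel $f$.

Put $O_j:=\bigcup_{|\bi|<j}J_\bi$. For $n\geq j$ the measure $\sigma_n-\sigma_\infty$ has norm at most $2w_n$ and is supported at a distance at least $c(j)>0$ from $O_j$. Hence the continuous functions $b_n\ind_{O_j}$ converge uniformly to $b\ind_{O_j}$. By \eqref{eq:flux},
\[
\me\int_0^\infty\eee^{-t}(b_n\ind_{\mr\setminus O_j})(X^{(n)}(t))\dd t=c_1w_j,\quad n\geq j .
\]
Thus the drift term of $X^{(n)}$ is the sum of a process which is Lipschitz uniformly in $n$ and a nondecreasing process whose mean at time $t$ is at most $c_1\eee^tw_j$. Since $w_j\to0$, the drift terms are tight in $C[0,\infty)$. Let $(Z,A)$ be a limit point of the joint distributions, and put $X:=x+Z+A$. Then $A(t)-\int_0^t(b\ind_{O_j})(X(r))\dd r$ is nonnegative with mean at most $c_1\eee^tw_j$, and
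\[
\me\int_0^\infty\eee^{-t}(b\ind_{O_j})(X(t))\dd t=c_1(1-w_j).
\]
Letting $j\to\infty$, we see that $X$ solves \eqref{eq:sde} and satisfies the first relation in \eqref{eq:two}.

{\it The second solution.} We use a Schur test. Fix $\theta\in(0,s-d)$ and put
\[
G:=\sum_\bi\ell_\bi^{-\theta}\ind_{J_\bi},\qquad W:=\sum_\bi\ell_\bi^{1-\alpha-\theta}\ind_{J_\bi}.
\]
By \eqref{eq:sum} and self-similarity, $\int_{S_\bi I}W\dd y=C\ell_\bi^{s-\theta}$. Let $y\in J_\bi$, and let $\bi(l)$ be the prefix of $\bi$ of length $l$. For $l<|\bi|$, the part of $O$ in $S_{\bi(l)}I\setminus S_{\bi(l+1)}I$ is at a distance at least $c\,\ell_{\bi(l)}$ from $y$. It therefore contributes at most $C\ell_{\bi(l)}^{-\theta}$ to $UW(y)$. Likewise, each of $S_\bi I\setminus J_\bi$ and $J_\bi$ contributes at most $C\ell_\bi^{-\theta}$. These bounds grow geometrically with $l$, so $UW\leq CG$ on $O$.

Let $\rho_n$ and $\nu_n$ be as in Lemma \ref{lem:min}, and let $M_n<\infty$ be the essential supremum of $\rho_n/G$ on $O$. By \eqref{eq:bbound}, $\nu_n\leq C\ve M_nW$, and \eqref{eq:linear} gives $M_n\leq\|u\|_\infty+C\ve M_n$. For small $\ve$ it follows that $\nu_n\leq C\ve W$ for all $n$. As $W\in L^1$, Lemma \ref{lem:min} provides a solution $Y$ satisfying the second relation in \eqref{eq:two}.

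{\it The critical exponent.} Let $\gamma=s$, so that $h\geq0$. We replace the system above by $N=1$, $S_1(y)=y/4$, $\ell_1=1/4$, $J=[1/2,1]$ and $\Lambda=0$, for which $d=0$. On $J_\bi=4^{-j}J$ we have $\phi_j\leq C4^j$, and $P_n\geq h_+4^{js}$ for $n>j$. Thus \eqref{eq:key} holds for $n>j$, which is all that the proof of (b) used. For $p=1/(\alpha-1)>1$, inequality \eqref{eq:bbound} gives $\int b^p\dd y\leq C\sum_j(j+1)^{-p}<\infty$. This finishes the proof of Theorem \ref{thm:pos}. \qed

\subsection{Proof of Theorem \ref{thm:exist}}

Since $b\in L^1\cap L^p$ and $\gamma<s$, we may assume that $p<1/(\alpha-1)$. Then $a:=1-p(\alpha-1)$ lies in $(0,s-\gamma)$. Fix $\theta\in(a,s-\gamma)$, and let $\rho_n$ and $\nu_n$ be as in Lemma \ref{lem:min}. We first show that
\begin{equation}\label{eq:rot}
\En_\theta(\nu_n)\leq C(1+\|\nu_n\|)^2,
\end{equation}
and then deduce \eqref{eq:ui}.

\medskip
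\noindent{\sc Proof of \eqref{eq:rot}}. A one-sided fractional integration reverses the sign of the even part of $k$. Let $\zeta$ be the gamma density with $\hat\zeta(\xi)=(1-\ii\xi)^{\theta-s}$. Since $\hat k(\xi)=\ii\xi/(1+\Psi(\xi))$,
\[
{\rm Re}\big(\hat\zeta(\xi)\hat k(\xi)\big)=-\sin\big(\pi(s-\gamma-\theta)/2\big)|\xi|^{\theta-1}+O(|\xi|^{\theta-2}),\quad|\xi|\to\infty .
\]
The Fourier transform of $|y|^{-\theta}$ is a positive multiple of $|\xi|^{\theta-1}$. Hence, for some $c>0$, the even part of $\zeta*k$ differs from $-c|y|^{-\theta}$ by a function with an integrable Fourier transform, which is bounded. The density of $\nu_n$ is bounded and integrable, so \eqref{eq:linear} gives
\[
0\leq\int\zeta*\rho_n\,\dd\nu_n\leq\|u\|_\infty\|\nu_n\|-c\,\En_\theta(\nu_n)+C\|\nu_n\|^2 .
\]

\noindent{\sc Proof of \eqref{eq:ui}}. For any measures $\nu$, $\sigma$ and any $t>0$,
\begin{equation}\label{eq:weak}
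\nu\{U_\theta\sigma>t\}\leq3\big(\En_\theta(\nu)\|\sigma\|/t\big)^{1/2}.
\end{equation}
Indeed, by Lemma \ref{lem:pot}(a), the restriction of $\nu$ to the closed set $\{U_\theta\nu\leq R\}$ has potential at most $2R$. Hence the left-hand side is at most $\En_\theta(\nu)/R+2R\|\sigma\|/t$, and we minimize over $R$.

Put $f_j:=b\ind_{\{b>j\}}$. We estimate $Uf_j$ by a dyadic decomposition in the manner of Hedberg \cite{He}. By H\"older's inequality,
\[
2^{ls}\int_{|y-z|\leq2^{-l}}f_j(z)\dd z\leq C2^{-l(\theta-a)/p}\big(U_\theta(f_j^p)(y)\big)^{1/p},\quad l\geq0 .
\]
Summation over $l$ gives $Uf_j\leq C(U_\theta(f_j^p))^{1/p}+\|f_j\|_1$. Fix $\ve>0$ and consider the closed set $B:=\{Uf_j\leq\ve\}$. If $\|f_j\|_1\leq\ve/2$, then \eqref{eq:weak} and \eqref{eq:rot} yield
\[
\nu_n(\mr\setminus B)\leq C\big(\|f_j\|_p/\ve\big)^{p/2}(1+\|\nu_n\|).
\]
By Lemma \ref{lem:pot}(a), $U(f_j\ind_B)\leq2\ve$ everywhere. Therefore, by \eqref{eq:linear},
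\[
\nu_n(B\cap\{b>j\})\leq\int_B\rho_nf_j\,\dd y\leq\|u\|_\infty\|f_j\|_1+C\ve\|\nu_n\| .
\]
Since $\|f_j\|_1+\|f_j\|_p\to0$ and $\ve$ is arbitrary, there are numbers $\ve_j\to0$ such that $\nu_n\{b>j\}\leq\ve_j(1+\|\nu_n\|)$ for all $n$. Together with $\nu_n\{b\leq j\}\leq j$, used for one $j$ with $\ve_j\leq1/2$, this shows that $\sup_n\|\nu_n\|<\infty$. Relation \eqref{eq:ui} follows, and Lemma \ref{lem:min} supplies the solution. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
The function $\hat u_\lambda$ is integrable, so $u_\lambda$ is bounded and continuous. It is positive because stable densities of index $\alpha>1$ are continuous and positive on $\mr$. The formula for $\|u_\lambda\|_\infty$ follows from $u_\lambda(y)=\lambda^{1/\alpha-1}u_1(\lambda^{1/\alpha}y)$.

The Fourier transform of $|y|^{-s}\ind_{\{\pm y>0\}}$ is $\Gamma(1-s)|\xi|^{s-1}\exp(\pm\ii\pi(1-s)\sign(\xi)/2)$. Using $\Gamma(s)\Gamma(1-s)=\pi/\sin(\pi s)$, we find
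\[
\hat h(\xi)=|\xi|^{s-1}\exp(\ii\pi(1-\gamma)\sign(\xi)/2)=\ii\xi/\Psi(\xi).
\]
The distribution $k_\lambda=-u_\lambda'$ has the transform $\hat k_\lambda(\xi)=\ii\xi/(\lambda+\Psi(\xi))$. The difference $\hat k_\lambda-\hat h$ is $O(|\xi|^{1-\alpha})$ at $0$ and $O(|\xi|^{1-2\alpha})$ at infinity, hence integrable. Thus $k_\lambda-h$ is a bounded continuous function. Further, $\hat k_\lambda$ is twice continuously differentiable, and $\hat k_\lambda''(\xi)=O(|\xi|^{-1-\alpha})$ at infinity. So $y^2k_\lambda(y)$ is bounded, which proves \eqref{eq:k}. Finally, ${\rm Re}\,\hat k_\lambda(\xi)=\xi\,{\rm Im}\,\Psi(\xi)/|\lambda+\Psi(\xi)|^2$ and ${\rm Re}\,\Psi\geq0$, which gives \eqref{eq:rek}.
\end{proof}

\end{document}
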